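\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }%
{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Polygonal Recurrence of Random Walks:\\
A Short Proof by an Explicit Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siegmund-Schultze and von Weizs\"acker constructed a transient random walk on
$\Z^2$ with independent components which jumps across the origin infinitely
often. We give a short proof of their theorem with an explicit law: the possible
jump lengths are $y_1=1$, $y_{k+1}=2^{y_k}$, with weights proportional to
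$k^2/y_k$. The proof consists of two integrals over annuli and one stopping
argument. The same law gives a recurrent directionally reinforced random walk
with strictly positive waiting times whose embedded random walk is transient.
We also derive the companion transience theorems in three dimensions from an
elementary covariance estimate.
\end{abstract}

\section{Introduction}

This paper gives shorter proofs of the results of Siegmund-Schultze and von
Weizs\"acker \cite{SWII}, with the same numbering of the theorems. They concern
the path obtained by joining the successive positions of a random walk by
line segments.

\begin{Definition}
A random walk $(S_n)$ in $\R^d$ is \emph{polygonally recurrent} if some bounded
set a.s.\ meets infinitely many of the segments $[S_n,S_{n+1}]$. Otherwise it
is \emph{polygonally transient}.
\end{Definition}

With three independent components, adding the segments does not destroy
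transience.

\begin{Theorem}\label{three}
A random walk in $\R^3$ with independent components, none of them identically
zero, is polygonally transient.
\end{Theorem}

A related model is the \emph{directionally reinforced random walk} of Mauldin,
Monticino and von Weizs\"acker \cite{MMW}. A particle in $\R^d$, $d\ge2$, starts
at the origin and travels at unit speed along a sequence of \emph{legs} parallel
to the axes. Their lengths are independent copies of a \emph{waiting time}
$T\in[0,\infty)$ with $P(T>0)>0$. After each leg the new direction is drawn
uniformly and independently from the other $2d-1$ directions. We take the first
direction to be uniform; prescribing it is conditioning on an event of positive
probability and does not affect almost sure statements.

Call a maximal block of consecutive legs parallel to one axis a \emph{run}. The
runs, viewed as one-dimensional paths, are i.i.d.\ and independent of the
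sequence of their axes. The displacement of a run has the law of
\begin{equation}\label{run}
Y=\epsilon\sum_{i=1}^{G}(-1)^{i-1}T_i .
\end{equation}
Here $\epsilon$ is a fair sign, the $T_i$ are copies of $T$, the number $G\ge1$
is geometric with $P(G=1)=q=\frac{2d-2}{2d-1}$, and all these variables are
independent.

It was conjectured in \cite{MMW} that this motion is transient for $d=3$, and
that for $d=2$ it is transient whenever the random walk seen at the successive
turns into the initial direction is transient. The first conjecture is proved in
\cite{SWII}. The main result of that paper, Theorem \ref{example} below, is that
a transient planar walk with independent components can be polygonally
recurrent. Its proof also refutes the second conjecture, if zero waiting times
are admitted. It uses a coupled hierarchy of truncated walks, recursively chosen
parameters, unimodality and concentration function estimates. C\'enac, de
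Loynes, Offret and Rousselle \cite{CLOR} later obtained Fourier and series
criteria for a wider class of planar motions, and a counterexample with strictly
positive waiting times. For the counterexample they follow the construction of
\cite{SWII} and replace unimodality by a new bound on concentration functions.

Our main contribution is Section 3, where both planar examples are obtained from
one explicit law by a direct estimate of its characteristic function. That
section uses only Fourier inversion, the Markov property and the Borel--Cantelli
lemmas. It is independent of Section 2, which treats dimensions $d\ge3$. No
result of \cite{CLOR,SWI,SWII} is assumed.

Throughout, $c$ and $C$ are positive finite constants which may change from line
to line. They do not depend on the variables $k,n,z,\theta,\lambda$ used below.

\section{Transience in three and more dimensions}

Both proofs in this section follow the plan of \cite{SWII}, with Lemma
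\ref{cross} of the Appendix in place of the level crossing and concentration
theorems quoted there.

\begin{Proof}[Proof of Theorem \ref{three}]
If some component has increments of one sign only, it tends to $\pm\infty$ and
we are done. Otherwise Lemma \ref{cross} applies to each component. If
$[S_n,S_{n+1}]$ meets $[-R,R]^3$, then each of its three projections meets
$[-R,R]$. By independence this has probability $O(n^{-3/2})$, which is summable.
\end{Proof}

\begin{Theorem}\label{drrw3}
For $d\ge3$ and any waiting time, the directionally reinforced random walk
a.s.\ visits each bounded set only finitely often.
\end{Theorem}

\begin{Proof}
Condition on the axes of all runs, and let $N_i$ be the number of runs along
axis $i$ among the first $n$. The coordinates are now independent, and after $n$
runs the $i$-th coordinate is a sum of $N_i$ independent copies of $Y$. Note
that $0<P(Y>0)\le\frac12$.

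We claim that the $i$-th coordinate visits $[-R,R]$ during run $n+1$ with
probability at most $C(1+N_i)^{-1/2}$. If it rests during this run, Lemma
\ref{cross} applies directly. If it moves, consider the first leg of the run on
which it visits $[-R,R]$. Given that there is such a leg, it is the last leg of
the run with probability $q$, and in that case the segment joining the two ends
of the run meets $[-R,R]$. So Lemma \ref{cross} applies at the cost of a factor
$1/q$. Hence
\[
P(\text{run $n+1$ meets }[-R,R]^d)\le C\,\E\prod_{i=1}^d(1+N_i)^{-1/2}.
\]
Whatever the earlier axes, two consecutive runs include one along axis $i$ with
probability at least $1/d$. Thus $N_i$ stochastically dominates a binomial
variable with parameters $\lfloor n/2\rfloor$ and $1/d$, and $P(N_i<n/(4d))$ is
exponentially small. The right-hand side is therefore $O(n^{-d/2})$, and
Borel--Cantelli completes the proof.
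\end{Proof}

\section{An explicit planar example}

\subsection{Results}

\begin{Theorem}\label{example}
There is a symmetric law on $\Z$ such that two independent random walks $(S_n)$,
$(\tilde S_n)$ with this step law, started at $0$, have the following
properties.
\begin{itemize}
\item[(a)] The planar walk $Z_n=(S_n,\tilde S_n)$ is transient.
\item[(b)] Almost surely, infinitely many of the events
\[
V_n=\{\sgn S_n=-\sgn S_{n+1},\ \tilde S_n=\tilde S_{n+1}=0\}
\]
occur. Thus $(Z_n)$ is polygonally recurrent.
\end{itemize}
Moreover,
\begin{equation}\label{series}
\sum_{n}P(S_n=0)^2<\infty,\qquad
\sum_{n}P(S_n=0)\,P(S_nS_{n+1}<0)=\infty .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{drrw2}
There is a waiting time with values in $\{1,2,\dots\}$ for which the
directionally reinforced random walk on $\Z^2$ a.s.\ visits every lattice point
infinitely often, but turns at each lattice point only finitely often.
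\end{Theorem}

\noindent\textbf{Remark.} In \cite{SWII} the waiting time of Theorem \ref{drrw2}
has an atom at $0$. The strictly positive version is due to \cite{CLOR}.

\subsection{The idea of the proof}

The following heuristic explains the choice of the law. Let jumps of length
$y_k$ have probability $p_k$, where $y_k$ grows very fast. At frequencies
between $1/y_{k+1}$ and $1/y_k$ the walk resembles one of variance $p_ky_k^2$.
This range contributes about $(\log y_{k+1})/(p_ky_k^2)$ to the expected number
of returns to the origin. A jump of length $y_k$ can cross the origin from about
$y_k$ sites, so the contribution to the expected number of crossings is $p_ky_k$
times larger. If $\log y_{k+1}\asymp y_k$ and $p_ky_k\asymp k^2$, the two
contributions are of order $k^{-2}$ and $1$.

The use of a tower of scales comes from \cite{SWII}. The Fourier approach to
transience is that of Chung and Fuchs \cite{CF}, and it was applied to laws with
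rare, very long jumps by Shepp \cite{Shepp}. To pass from expectations to almost
sure statements we use the stopping argument behind the counting variable
estimate of \cite{SWII}. It requires the origin to be the best starting point.
This will follow from the positivity of the Fej\'er kernel, a standard device
(compare \cite[Lemma 3]{Cheliotis}), for which no unimodality is needed.

\subsection{The construction}

Define the law of $T$ by
\begin{equation}\label{law}
y_1=1,\qquad y_{k+1}=2^{y_k},\qquad P(T=y_k)=p_k=\frac{k^2}{b\,y_k},
\end{equation}
where $b=\sum_kk^2/y_k$. Since $y_{k+1}\ge2y_k$, both $b$ and $\E\sqrt T$ are
finite, and $\sum_{j\le k}j^2y_j\le2k^2y_k$. For $\theta=(s,t)\in
Q=[-\pi,\pi]^2$ put
\[
h(s)=\E(1-\cos sT),\qquad H(\theta)=h(s)+h(t).
\]
We need two bounds on $H$. Keeping only the atom $y_k$ and using
$1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$, we get
\begin{equation}\label{lower}
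H(\theta)\ge c\,k^2y_k|\theta|^2\qquad
\text{for }\theta\in Q_k=[-\pi/y_k,\pi/y_k]^2 .
\end{equation}
On the other hand, $1-\cos u\le\min(u^2/2,2)$ and Markov's inequality give
\[
h(s)\le\frac{s^2}{2}\sum_{j\le k}p_jy_j^2+2P(T\ge y_{k+1})
\le\frac{k^2y_k}{b}\,s^2+2\cdot2^{-y_k/2}\,\E\sqrt T ,
\]
and therefore
\begin{equation}\label{upper}
H(\theta)\le C\,k^2y_k|\theta|^2\qquad\text{for }|\theta|\ge2^{-y_k/4}.
\end{equation}

The step in Theorem \ref{example} is $0$, $T$ or $-T$, with probabilities
$\frac12,\frac14,\frac14$. Its characteristic function is $1-h/2$, with values
in $[0,1]$. So the characteristic function
$\Phi(\theta)=(1-h(s)/2)(1-h(t)/2)$ of $Z_1$ satisfies
\begin{equation}\label{compare}
cH\le1-\Phi\le CH ,
\end{equation}
with $c=\frac14$ and $C=\frac12$. The proofs of (\ref{green}) and
(\ref{diverge}) below use only that $(Z_n)$ is a symmetric random walk on $\Z^2$
satisfying (\ref{compare}).

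\subsection{Transience of $(S_n,\tilde S_n)$}

For $0<\lambda<1$ we have $1-\lambda\Phi\ge\lambda(1-\Phi)$, and Fourier
inversion gives
\[
\sum_{n\ge0}\lambda^nP(Z_n=z)
=\frac1{4\pi^2}\int_Q\frac{\cos(\theta\cdot z)}{1-\lambda\Phi(\theta)}\,d\theta
\le\frac C\lambda\int_Q\frac{d\theta}{H(\theta)} .
\]
The sets $Q_k\setminus Q_{k+1}$ cover $Q\setminus\{0\}$, and on the $k$-th of
them $\pi/y_{k+1}\le|\theta|\le2\pi$. By (\ref{lower}) and polar coordinates,
\[
\int_Q\frac{d\theta}{H(\theta)}\le C\sum_k\frac{\log(2y_{k+1})}{k^2y_k}
\le C\sum_k\frac1{k^2}<\infty .
\]
Letting $\lambda\uparrow1$ we obtain
\begin{equation}\label{green}
M=\sup_z\sum_{n\ge0}P(Z_n=z)<\infty .
\end{equation}
This proves (a) and the first half of (\ref{series}).

\subsection{Recurrence of the crossings}

For $z=(x,\tilde x)\in\Z^2$ let
\[
F(z)=\mathbf 1_{\{\tilde x=0\}}\sum_kp_k\Bigl(1-\frac{|x|}{y_k}\Bigr)_+
\ \le\ \mathbf 1_{\{\tilde x=0\}}\,P(T>|x|).
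\]
We shall show that
\begin{equation}\label{diverge}
\sum_{n\ge0}F(Z_n)=\infty\qquad\text{a.s.}
\end{equation}
Expanding the squares in the nonnegative integrable function
\[
w(s)=\sum_k\frac{p_k}{y_k}\,\Bigl|\sum_{j=0}^{y_k-1}e^{ijs}\Bigr|^2
\]
shows that $F(z)=\frac1{4\pi^2}\int_Qw(s)e^{i\theta\cdot z}d\theta$. Hence, for
$0<\lambda<1$,
\begin{equation}\label{max}
u_\lambda(z):=\E\sum_{n\ge0}\lambda^nF(z+Z_n)
=\frac1{4\pi^2}\int_Q\frac{w(s)\cos(\theta\cdot z)}{1-\lambda\Phi(\theta)}\,d\theta
\ \le\ u_\lambda(0)<\infty .
\end{equation}
For $|s|\le1/y_k$, each $e^{ijs}$ in the $k$-th term of $w$ has real part at
least $\frac12$, so that term is at least $p_ky_k/4=k^2/(4b)$. For $k\ge5$ we
have $2^{-y_k/4}<1/y_k$, and we integrate the $k$-th term over the annulus
$2^{-y_k/4}\le|\theta|\le1/y_k$ only. Fatou's lemma, (\ref{compare}) and
(\ref{upper}) give
\[
\liminf_{\lambda\uparrow1}u_\lambda(0)\ge c\int_Q\frac{w(s)}{H(\theta)}\,d\theta
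\ge c\sum_{k\ge5}\frac1{y_k}\log\frac{2^{y_k/4}}{y_k}=\infty ,
\]
because the terms of the last series tend to $\frac14\log2$.

Now fix $r>0$ and let $\sigma$ be the first $n$ with $\sum_{m\le n}F(Z_m)>r$.
The terms before time $\sigma$ add up to at most $r$. By the strong Markov
property and (\ref{max}),
\[
u_\lambda(0)\le r+\E\bigl[\lambda^\sigma u_\lambda(Z_\sigma);\,\sigma<\infty\bigr]
\le r+P(\sigma<\infty)\,u_\lambda(0).
\]
Dividing by $u_\lambda(0)$ and letting $\lambda\uparrow1$ gives
$P(\sigma<\infty)=1$. Since $r$ was arbitrary, (\ref{diverge}) follows.

Finally, let $B_n=\{S_nS_{n+1}<0,\ \tilde S_n=\tilde S_{n+1}=0\}\subset V_n$. If
$Z_n=(x,0)$ with $x\ne0$, then $B_n$ occurs when the second component rests and
the first jumps towards the origin by more than $|x|$. Thus
\[
P(B_n\mid Z_0,\dots,Z_n)\ge\tfrac18F(Z_n)\qquad\text{on }\{Z_n\ne0\}.
\]
By (a), $Z_n=0$ only finitely often. So (\ref{diverge}) and the conditional
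Borel--Cantelli lemma (Lemma \ref{levy}) show that a.s.\ infinitely many $B_n$
occur, which proves (b). In particular $\sum_nP(B_n)=\infty$, which implies the
second half of (\ref{series}). Theorem \ref{example} is proved.
\hfill\rule{2mm}{2mm}

\subsection{The directionally reinforced walk}

\begin{Proof}[Proof of Theorem \ref{drrw2}]
Take the waiting time (\ref{law}). We may assume that the first run is
horizontal, with a fair sign. Horizontal and vertical runs alternate, so the
position $Z_n$ after $2n$ runs is a symmetric random walk. Its step
$(Y,\tilde Y)$ consists of two independent copies of (\ref{run}), with
$q=\frac23$.

1. We check (\ref{compare}) for $1-\Phi(\theta)=\E(1-\cos(sY+t\tilde Y))$.
Restricting the expectation to $\{G=1,\tilde Y=0\}$ gives the lower bound
$\frac23P(Y=0)h(s)$, where $P(Y=0)\ge P(G=2)p_1^2>0$. The same bound holds with
$h(t)$. For the upper bound, the inequality
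$|1-e^{i\sum a_j}|\le\sum|1-e^{ia_j}|$ and Cauchy--Schwarz give
\[
1-\cos(a_1+\dots+a_m)\le m\sum_{j=1}^m(1-\cos a_j).
\]
Applying this with $m=2$ and then with $m=G$ yields $1-\Phi\le2\E(G^2)H$. Hence
(\ref{green}) and (\ref{diverge}) hold for this walk too.

2. Given the first $2n$ runs, if $Z_n=(x,0)$ with $x\ne0$, the next leg passes
through the origin with probability at least $\frac12P(T>|x|)\ge\frac12F(Z_n)$.
As before, Lemma \ref{levy} shows that the origin is a.s.\ visited infinitely
often. Since $Y$ takes each of the values $0,\pm1$ with positive probability,
$(Z_n)$ can reach any lattice point $-z$, and the motion starts afresh there. So
the motion started at $-z$ also visits the origin infinitely often a.s. By
translation, the motion started at the origin visits $z$ infinitely often a.s.

3. The legs of runs $2n+1$ and $2n+2$ end at points $Z_n+W_1,\dots,Z_n+W_L$. The
list $(W_1,\dots,W_L)$ is independent of $Z_n$, its law does not depend on $n$,
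and $\E L=2\E G=3$. Taking a copy of this list independent of the whole walk, we
see from (\ref{green}) that the expected number of turns at $z$ is
\[
\E\sum_{j=1}^{L}\sum_{n\ge0}\mathbf 1_{\{Z_n=z-W_j\}}\le3M<\infty .
\]
So there are a.s.\ only finitely many turns at $z$.
\end{Proof}

\section{Appendix: Two tools}

The first tool is L\'evy's classical extension of the Borel--Cantelli lemma; see
\cite[Theorem 12.15]{Williams}.

\begin{Lemma}\label{levy}
Let $(\mathcal F_n)$ be a filtration and $B_n\in\mathcal F_{n+1}$. If
$\sum_nP(B_n\mid\mathcal F_n)=\infty$ a.s., then a.s.\ infinitely many $B_n$
occur.
\end{Lemma}

The second is used only in Section 2. It is a form of the level crossing
estimate of \cite{SWI}, where the symmetric case is treated by exchangeability
and the general case by a symmetrization inequality. We avoid symmetrization by
adapting the usual proof that a monotone Boolean function of $n$ variables has
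total influence at most $\sqrt n$ (see \cite[Chapter IV]{GS}).

\begin{Lemma}\label{cross}
Let $S_n=X_1+\dots+X_n$, where the $X_i$ are i.i.d.\ real random variables with
$p=P(X_1>0)\in(0,1)$. For every $R>0$ there is a constant $C$ such that, for all
$n\ge1$, the segment between $S_{n-1}$ and $S_n$ meets $[-R,R]$ with probability
at most $Cn^{-1/2}$.
\end{Lemma}

\begin{Proof}
Let $g(x)=\max(-3R,\min(x,3R))$, $\Delta=g(S_n)-g(S_{n-1})$ and
$\xi_i=\mathbf 1_{\{X_i>0\}}-p$. Since $g$ is nondecreasing,
$\xi_n\Delta\ge p(1-p)|\Delta|$. The $\xi_i$ are independent and centred, so
exchangeability and Cauchy--Schwarz give
\[
p(1-p)\,\E|\Delta|\le\E[\xi_n\Delta]=\E[\xi_ng(S_n)]
=\frac1n\,\E\Bigl[g(S_n)\sum_{i=1}^n\xi_i\Bigr]\le\frac{3R}{\sqrt n}.
\]
Let $A$ be the event in question and $a=\E\min(|X_1|,R)\in(0,R]$. If
$|S_{n-1}|\le2R$, then $|\Delta|\ge\min(|X_n|,R)$. If $|S_{n-1}|>2R$, then
$|\Delta|\ge R$ on $A$. In both cases
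$\E(|\Delta|\mid S_{n-1})\ge a\,P(A\mid S_{n-1})$, and therefore
$P(A)\le\E|\Delta|/a\le Cn^{-1/2}$.
\end{Proof}

\end{document}
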